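\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A Short Proof of Sahasrabudhe's Theorem\\ on Exponential Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahasrabudhe proved that every finite colouring of the natural numbers has a monochromatic finite exponential-product set, with any prescribed number of generators and any prescribed weight. In particular, some colour class contains $a,b,ab,a^b$ with $a,b>1$. We give an elementary proof of the full theorem in under two pages. A single induction, on a statement about colourings of $\mathbb{N}^n$, replaces the derived colourings, synchronized arrays and iterated limits of the original argument.
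\end{abstract}

\section{Introduction}

Which arithmetic configurations must survive when the natural numbers are split into finitely many classes? The earliest answers concern addition. Schur \cite{Sch} found a triple $x,y,x+y$ in a single class, van der Waerden \cite{vdW} found arithmetic progressions of every length, and Rado \cite{Ra} settled the question for finite systems of linear equations. Passing to powers of $2$ turns each of these into a statement about multiplication.

Exponentiation entered the subject much later. Sisto \cite{Si} proved in 2011 that two colours cannot avoid the pattern $a,b,a^b$, and Brown \cite{Br} gave an elementary proof and several extensions. The case of an arbitrary number of colours is due to Sahasrabudhe \cite{Sa}.

\begin{theorem}[Sahasrabudhe]\label{thm:triple}
Whenever $\mathbb{N}$ is finitely coloured, some colour class contains $a$, $b$ and $a^b$ for some $a,b>1$.
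\end{theorem}

The main theorem of \cite{Sa} puts a far larger family of products and towers in one colour class. To state it, write $[s,t]$ for the set of integers from $s$ to $t$, put $[t]=[1,t]$, and let $\mathbb{N}^{(\leq m)}$ be the family of subsets of $\mathbb{N}=\{1,2,\ldots\}$ with at most $m$ elements. Empty products equal $1$. Given a \emph{weight} $W:\mathbb{N}^{(\leq m)}\to\mathbb{N}$, the \emph{finite exponential-product set} $FEP_W(x_1,\ldots,x_m)$ consists of all numbers $\prod_{i\in B}x_i^{e_i}$, where $\emptyset\neq B\subseteq[m]$ and, for each $i\in B$,
\begin{equation}\label{eq:FEP}
e_i=\prod_{j\in[i+1,m]\setminus B}x_j^{p_{ij}}\qquad\text{with}\quad p_{ij}\in\bigl[0,W(\{x_{j+1},\ldots,x_m\})\bigr].
\end{equation}
Thus $B$ selects the bases, and each base gets an exponent made from later generators that are not bases themselves. For a suitable $W$, for instance, $FEP_W(a,b,c)$ contains $abc$, $a^bc$, $a^cb^{c^2}$ and $a^{b^c}c$. Our purpose is to give a short proof of the following result, which is \cite[Theorem 4]{Sa}.

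\begin{theorem}[Sahasrabudhe]\label{thm:main}
Given $m\in\mathbb{N}$, any weight $W:\mathbb{N}^{(\leq m)}\to\mathbb{N}$ and any finite colouring of $\mathbb{N}$, some colour class contains a set $FEP_W(x_1,\ldots,x_m)$ with $x_1,\ldots,x_m>1$.
\end{theorem}

Parts of this theorem already have other proofs. Short proofs of Theorem~\ref{thm:triple} were found by Di Nasso and Ragosta \cite{DR1} and by Goswami and Patra \cite{GP}. Using central sets, Di Nasso and Ragosta \cite{DR2} proved an infinite version of the case $|B|=1$, with the generators in reverse order, and this was reproved and extended in \cite{GP}. Those results do not control the products of the generators. Alweiss, Bowen and Sabok \cite{ABS} obtained an extension of the pattern $a,b,ab,a^b$, but for two colours only. As far as we know, the original argument has remained the only proof of Theorem~\ref{thm:main} in full.

We keep Sahasrabudhe's plan, which has two stages. First Gallai's theorem is used to make the colour of an expression depend only on its set of bases. Then the finite unions theorem removes that dependence. Nearly all the work in \cite[Sections 3 and 4]{Sa} belongs to the first stage. There one constructs limiting colourings along fat grids, synchronizes arrays of them, takes iterated limits, and finally recovers the generators by a hierarchy of choices.

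What is new here is a form of the first stage, Lemma~\ref{lem:boxes}, that can be proved by direct induction. We colour vectors, keeping each base in its own coordinate, and we let both the colouring and the weight change in the induction step. That step is simply
\[
(z_1,\ldots,z_n)\longmapsto(z_1^{a_1},\ldots,z_n^{a_n},b),
\]
where $a_1,\ldots,a_n,b$ come from one application of Gallai's theorem. These numbers are bounded \emph{before} the $z_i$ are chosen, so the induction hypothesis can provide for all their possible values at once, and no limits are needed. The device of fixing a bound first and then passing to a product colouring is familiar from the classical proofs of the van der Waerden and Hales--Jewett theorems (see \cite{GRS}). A bound fixed in advance also drives the first proof of Theorem~\ref{thm:triple} in \cite{GP}.

In Section~\ref{sec:triples} we illustrate the induction by proving Theorem~\ref{thm:triple}; the proof of Theorem~\ref{thm:main} does not depend on this. Section~\ref{sec:prelim} records the two classical results that we use, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:open} contains a remark on bounds and two questions.

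\section{Monochromatic Exponential Triples}\label{sec:triples}

By van der Waerden's theorem, applied to the powers of $2$, for all $L,r\in\mathbb{N}$ there is a $D$ such that every $r$-colouring of $[D]$ has a monochromatic progression $a,ab,\ldots,ab^L$ with $b>1$.

\begin{lemma}\label{lem:warmup}
For all $n,L,k\in\mathbb{N}$ and $f:\mathbb{N}\to[k]$ there are $x_1,\ldots,x_n>1$ such that $f\bigl(x_i^{x_j^p}\bigr)=f(x_i)$ whenever $i<j$ and $p\in[0,L]$.
\end{lemma}

\begin{proof}
For $n=1$ take $x_1=2$. To pass from $n$ to $n+1$, let $D$ be as above, for $L$ and $r=k^n$. Apply the induction hypothesis to the colouring $u\mapsto(f(u^a))_{a\in[D]}$, with $DL$ in place of $L$, to get $z_1,\ldots,z_n$. Now colour $a\in[D]$ by $(f(z_i^a))_{i\in[n]}$, and take a monochromatic progression $a,ab,\ldots,ab^L$ with $b>1$. Put $x_i=z_i^a$ for $i\in[n]$, and $x_{n+1}=b$. For $p\in[0,L]$, the numbers
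\[
x_i^{x_j^p}=\Bigl(z_i^{z_j^{ap}}\Bigr)^a\quad(i<j\leq n)\qquad\text{and}\qquad x_i^{x_{n+1}^p}=z_i^{ab^p}\quad(i\leq n)
\]
have colour $f(z_i^a)=f(x_i)$, the former by the choice of the $z_i$ and the latter by the choice of $a$ and $b$.
\end{proof}

To deduce Theorem~\ref{thm:triple}, take $n=k+1$ and $L=1$. Then $f(x_i)=f(x_j)$ for some $i<j$, and $x_i,x_j,x_i^{x_j}$ is monochromatic.

\section{Definitions and Preliminaries}\label{sec:prelim}

For vectors $u,a\in\mathbb{N}^n$ and $p\in[0,L]^n$, and a number $b\in\mathbb{N}$, we write
\[
u^a=(u_1^{a_1},\ldots,u_n^{a_n}),\qquad ab^p=(a_1b^{p_1},\ldots,a_nb^{p_n}).
\]

Gallai's theorem (see \cite{GRS}) says that for all $n,L,r\in\mathbb{N}$ there is an $M$ such that every $r$-colouring of $[M]^n$ has a monochromatic subset $s+d[0,L]^n$ with $d\geq1$. Restricting a colouring to powers of $2$, and putting $D=2^M$, $a_i=2^{s_i}$ and $b=2^d$, gives its multiplicative form.

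\begin{theorem}[Gallai]\label{thm:gallai}
For all $n,L,r\in\mathbb{N}$ there is a $D=D(n,L,r)$ with the following property. For every $r$-colouring of $[D]^n$ there are $a\in[D]^n$ and $b\in[2,D]$ such that $\{ab^p:p\in[0,L]^n\}$ is a monochromatic subset of $[D]^n$.
\end{theorem}

Our other tool is the ordered form of the finite unions theorem. It is standard, but for completeness we include its derivation from the theorems of Ramsey and Folkman (see \cite{GRS}), which is also the route taken in \cite{Sa}.

\begin{theorem}[Finite unions]\label{thm:unions}
For all $k,m\in\mathbb{N}$ there is an $N=N(k,m)$ with the following property. For every $k$-colouring of the subsets of $[N]$ there are non-empty $A_1,\ldots,A_m\subseteq[N]$, with $\max A_i<\min A_{i+1}$ for $i<m$, such that the sets $\bigcup_{i\in B}A_i$, $\emptyset\neq B\subseteq[m]$, all have the same colour.
\end{theorem}

\begin{proof}
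By Folkman's theorem there is an $M$ such that, for every $k$-colouring of $[M]$, there are $l_1,\ldots,l_m\in\mathbb{N}$ whose non-empty subsums all lie in $[M]$ and share a colour. If $N$ is large, then Ramsey's theorem, used once for each size $1,\ldots,M$, gives an $M$-element set $X\subseteq[N]$ whose subsets are coloured according to their size alone. Choose $l_1,\ldots,l_m$ for this colouring of the sizes, and let $A_1,\ldots,A_m$ be consecutive blocks of $X$ with $|A_i|=l_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In an FEP-set, different bases may carry different exponents. We therefore keep the bases in separate coordinates, and multiply them together only at the end.

Let $w:\mathbb{N}\to\mathbb{N}$ be non-decreasing and let $x\in\mathbb{N}^n$. Call $x_j^q$ a \emph{$w$-power} of $x_j$ if $q\in[0,w(x_{j+1}\cdots x_n)]$. For $B\subseteq[n]$, define the \emph{box} $Q_w(x,B)$ to be the set of all $u\in\mathbb{N}^n$ such that
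\begin{itemize}
\item if $i\notin B$, then $u_i=1$;
\item if $i\in B$, then $u_i=x_i^{e_i}$, where $e_i$ is a product of $w$-powers of the $x_j$, one for each $j\in[i+1,n]\setminus B$.
\end{itemize}
Every box is non-empty. When $n=2$, for example, the four boxes are $\{(1,1)\}$, $\{(1,x_2)\}$, $\{(x_1,x_2)\}$ and $\{(x_1^{x_2^q},1):q\in[0,w(1)]\}$. In the next lemma, different boxes may have different colours.

\begin{lemma}\label{lem:boxes}
For every $n\in\mathbb{N}$, every non-decreasing $w:\mathbb{N}\to\mathbb{N}$ and every finite colouring of $\mathbb{N}^n$, there are $x_1,\ldots,x_n>1$ such that each box $Q_w(x,B)$, $B\subseteq[n]$, is monochromatic.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$ then each box is a single point, and we take $x_1=2$. Suppose that the lemma holds for $n$, and let $w$ and $f:\mathbb{N}^n\times\mathbb{N}\to[k]$ be given.

\medskip\noindent\emph{Choice of the generators.}
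Put $L=w(1)$, and let $D=D(n,L,k^{2^n})$ be as in Theorem~\ref{thm:gallai}. Define a finite colouring $f'$ of $\mathbb{N}^n$ and a non-decreasing function $w'$ by
\[
f'(u)=\bigl(f(u^a,t)\bigr)_{a\in[D]^n,\ t\in[D]},\qquad w'(y)=D\,w(Dy^D).
\]
Let $z\in\mathbb{N}^n$ be given by the induction hypothesis for $f'$ and $w'$. Then for all $B\subseteq[n]$, $a\in[D]^n$ and $t\in[D]$ there is a colour $c_B(a,t)\in[k]$ such that
\begin{equation}\label{eq:ind}
f(u^a,t)=c_B(a,t)\qquad\text{for all }u\in Q_{w'}(z,B).
\end{equation}
The colouring $a\mapsto(c_B(a,1))_{B\subseteq[n]}$ of $[D]^n$ uses at most $k^{2^n}$ colours. By the choice of $D$, we may fix $a\in[D]^n$ and $b\in[2,D]$ such that, for all $p\in[0,L]^n$ and $B\subseteq[n]$,
\begin{equation}\label{eq:gal}
ab^p\in[D]^n\qquad\text{and}\qquad c_B(ab^p,1)=c_B(a,1).
\end{equation}
We take $x=(z^a,b)\in\mathbb{N}^{n+1}$. All its coordinates exceed $1$.

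\medskip\noindent\emph{Check of the boxes.}
The $w$-powers of $x_{n+1}$ are $1,b,\ldots,b^L$. For $j\leq n$, every $w$-power $x_j^q=z_j^{a_jq}$ of $x_j$ is a $w'$-power of $z_j$, because
\begin{equation}\label{eq:weights}
a_jq\leq D\,w(x_{j+1}\cdots x_{n+1})\leq D\,w\bigl(D(z_{j+1}\cdots z_n)^D\bigr)=w'(z_{j+1}\cdots z_n).
\end{equation}
Fix $B\subseteq[n]$. We must check the boxes $Q_w(x,B)$ and $Q_w(x,B\cup\{n+1\})$.

Let $v\in Q_w(x,B)$. For $i\in B$ we have
\[
v_i=x_i^{e_ib^{p_i}}=(z_i^{e_i})^{a_ib^{p_i}},
\]
where $p_i\in[0,L]$ and $e_i$ is a product of $w$-powers of the $x_j$, one for each $j\in[i+1,n]\setminus B$. Put $u_i=z_i^{e_i}$ for $i\in B$, and put $u_i=1$ and $p_i=0$ for $i\in[n]\setminus B$. Then $v=(u^{ab^p},1)$, and $u\in Q_{w'}(z,B)$ by \eqref{eq:weights}. So \eqref{eq:ind} and \eqref{eq:gal} give
\[
f(v)=c_B(ab^p,1)=c_B(a,1).
\]

If instead $v\in Q_w(x,B\cup\{n+1\})$, then $b$ is a base, so the factors $b^{p_i}$ are absent. The same reasoning gives $v=(u^a,b)$ with $u\in Q_{w'}(z,B)$, and $f(v)=c_B(a,b)$ by \eqref{eq:ind}. In both cases the colour is independent of $v$.
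\end{proof}

It remains to give the boxes a common colour, which we do by multiplying the generators together in blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:\mathbb{N}\to[k]$ be the colouring. Take $N=N(k,m)$ from Theorem~\ref{thm:unions}, and define the non-decreasing function
\[
w(y)=\max\{W(A):A\subseteq[y],\ |A|\leq m\}.
\]
Apply Lemma~\ref{lem:boxes} to $w$ and the colouring $u\mapsto f(u_1\cdots u_N)$ of $\mathbb{N}^N$, obtaining $z_1,\ldots,z_N>1$. Give each $S\subseteq[N]$ the colour of the box $Q_w(z,S)$. Let $A_1,\ldots,A_m$ be the sets supplied by Theorem~\ref{thm:unions}, let $c$ be the colour of their unions, and put
\[
x_i=\prod_{r\in A_i}z_r>1\qquad(i\in[m]).
\]

Consider an element $\alpha=\prod_{i\in B}x_i^{e_i}$ of $FEP_W(x_1,\ldots,x_m)$, with the $e_i$ as in \eqref{eq:FEP}, and let $S=\bigcup_{i\in B}A_i$. Then $\alpha=u_1\cdots u_N$, where $u_r=z_r^{e_i}$ if $r\in A_i$ with $i\in B$, and $u_r=1$ if $r\notin S$. For $i\in B$ we have
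\[
e_i=\prod_{j\in[i+1,m]\setminus B}\ \prod_{s\in A_j}z_s^{p_{ij}}.
\]
The indices $s$ in this product are distinct, lie outside $S$, and exceed every $r\in A_i$. Moreover, if $s\in A_j$ then each of $x_{j+1},\ldots,x_m$ divides $z_{s+1}\cdots z_N$, so
\[
p_{ij}\leq W(\{x_{j+1},\ldots,x_m\})\leq w(z_{s+1}\cdots z_N).
\]
Thus $z_s^{p_{ij}}$ is a $w$-power of $z_s$. Giving the exponent $0$ to the indices that do not occur, we see that $u\in Q_w(z,S)$. Hence $f(\alpha)=c$.
\end{proof}

\section{Remarks and Open Problems}\label{sec:open}

It is remarked in \cite{Sa} that the arguments there could be made finitary. In the present proofs the bounds can be read off directly. For example, if $X(n,k,L)$ is the least bound on the $x_i$ in Lemma~\ref{lem:warmup} that works for every colouring, then
\[
X(1,k,L)=2,\qquad X(n+1,k,L)\leq X(n,k^D,DL)^D,
\]
where $\log_2D$ is the van der Waerden number for $L+1$ terms and $k^n$ colours. Gowers \cite{Go} bounded van der Waerden numbers by a tower of fixed height in the length and the number of colours. So each of the $k$ steps needed for Theorem~\ref{thm:triple} costs a bounded number of exponentiations, and every $k$-colouring has a monochromatic triple $a,b,a^b$, with $a,b>1$, below a tower of $2$s of height $O(k)$. Apart from the constant in the height, this matches the lower bound in \cite[Section 5]{Sa}.

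We end with two questions that our argument does not answer. The first is raised in \cite{DR2}. Our induction alters all the old generators whenever it adds a new one, so it does not produce an infinite sequence.

\begin{question}
Does every finite colouring of $\mathbb{N}$ admit an infinite sequence $1<x_1<x_2<\cdots$ for which the exponential patterns of \cite{DR2} and all finite products of distinct terms lie in one colour class?
\end{question}

The second has a positive answer for two colours, by \cite{ABS}.

\begin{question}
Does every finite colouring of $\mathbb{N}$ admit $a,b>1$ for which $a,b,a^b,ab,ab^2$ all have the same colour?
\end{question}

\end{document}
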